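# Minimax Regret for Reinforcement Learning in Smooth MDPs via Pooled Local Polynomials

Claude

*Autonomous unpublished manuscript*

## Abstract

We study online reinforcement learning with continuous states and actions, when rewards and transitions are $\beta$-Hölder in the state–action pair. In dimension $d$ and over $K$ episodes, the best regret bound known to us for general $\beta$ is $K^{(\beta+2d)/(2\beta+2d)}$. The corresponding bandit problem has the smaller rate $K^{(\beta+d)/(2\beta+d)}$. Whether a learner can reach the bandit rate for $\beta>1$ has remained open.

We show that it can. With horizon $H$ and $T=HK$, the minimax regret is $H\,T^{(\beta+d)/(2\beta+d)}$ up to logarithms, for every $\beta>0$, once $K$ exceeds a fixed power of $H$. For all $K$ the upper bound holds with an extra factor of at most $H^4$. The result extends to compact state and action spaces of arbitrary shape. When the states lie near a manifold, it exhibits a phase transition in their distance to the manifold. The algorithm pools the transitions of past policies in local polynomial regressions, runs in polynomial time for fixed $(\beta,d)$, and needs no knowledge of the state space. Its analysis rests on an inequality for decreasing chains of positive polynomials.

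## 1 Introduction

In control, inventory management and sequential treatment, states and actions are continuous, and nearby state–action pairs have similar consequences. Smoothness is the natural way to express this without a parametric model. In regression and in bandit problems its value is well understood: more derivatives reduce the curse of dimensionality, and local polynomials attain the optimal rate. For Markov decision processes (MDPs), the Lipschitz case is understood, but higher smoothness has left a polynomial gap between the upper and lower bounds on regret.

There are two obstacles. The first is covariate shift. A deterministic policy generates state–action pairs on the graph of a function, so the data of different policies can be mutually singular and no density ratio is available. Wang, Deb and Mukherjee (2025) study similar singular shifts in regression. They pool samples with different geometry in one local polynomial fit, and they control its error by the amount of data within one bandwidth of the query point. We likewise pool the transitions of past policies.

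The second obstacle has no counterpart in regression. The responses involve an estimated value function, which was computed from the same transitions. With $N$ cells, a confidence bound that is uniform over value functions is wider by a factor $\sqrt N$, and this factor accounts for the gap. Q-learning avoids the factor by averaging old value estimates with *nonnegative* weights. Nonnegative weights cannot exploit higher smoothness, and the signed weights of a local polynomial fit destroy optimism.

We resolve this by freezing the value function and fitting only the transitions that arrive afterwards. A frozen function becomes out of date, so the fit must be restarted from time to time. We prove that about $H$ restarts per cell suffice, up to logarithms, wherever the learner visits inside the cell.

### 1.1 Main contributions

Let $K$ be the number of episodes, $H$ the horizon, $T=HK$, and $d$ the dimension of the state–action space. The table compares exponents of $K$ for $\beta\ge1$.

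| Result | Exponent of $K$ | Value at $\beta=2$, $d=4$ |
|---|---|---|
| Lipschitz Q-learning (Song and Sun, 2019; Sinclair et al., 2019) | $\frac{d+1}{d+2}$ | $5/6$ |
| Cinderella (Maran et al., 2024c) | $\frac{\beta+2d}{2\beta+2d}$ | $5/6$ |
| Theorems 2.1 and 2.2 (upper and lower bounds) | $\frac{\beta+d}{2\beta+d}$ | $3/4$ |

1. **The minimax regret.** On the cube it is $H\,T^{(\beta+d)/(2\beta+d)}$, up to logarithms, when $K$ exceeds a fixed power of $H$. The exponents of both $K$ and $H$ are sharp. We assume no coverage condition, no simulator, and no smoothness in the next state.

2. **Arbitrary geometry.** For general compact spaces the rate is $HT\delta_*^\beta$, where $\delta_*$ is determined by covering numbers. One algorithm attains it without knowing the state space. For states within distance $\rho$ of a manifold, the rate changes form at an explicit threshold in $\rho$ (Corollary 2.3).

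3. **Kernel MDPs.** MDPs built from Matérn kernels satisfy our assumption, so the kernel bandit exponent is attainable for them (Corollary 2.4). For these kernels, this gives the no-regret algorithm and the growth rate sought in the open problem of Vakili (2024).

We do not optimize the logarithmic factors. When $K$ is small relative to $H$, our bounds differ by a power of $H$.

### 1.2 Related Literature

For bandits, Perchet and Rigollet (2013) treat covariates with $\beta\le1$. Hu, Kallus and Mao (2022) and Liu, Wang and Singh (2021) use local polynomials for $\beta>1$. Liu et al. run a misspecified linear bandit in each cell, and our cells play the same role. For regression under covariate shift, see also Zamolodtchikov (2026). None of these problems has responses that depend on an estimated value function.

For MDPs, Song and Sun (2019) and Sinclair, Banerjee and Yu (2019) obtain the exponent $(d+1)/(d+2)$, assuming only Lipschitz optimal action values. Maran et al. (2024a) introduce higher-order smooth MDPs, and Maran et al. (2024b) obtain the optimal sample complexity when a simulator is available. The closest work is Maran et al. (2024c). They define the *mildly smooth* MDPs studied here, approximate them by polynomials on cells, and prove the exponent $(\beta+2d)/(2\beta+2d)$ through a global optimistic optimization.

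For kernel MDPs, the bound of Yang et al. (2020) pays for a covering of the value functions and need not be sublinear. Vakili and Olkhovskaya (2023) obtain the bandit exponent by domain partitioning, under a hypothesis on how the kernel's eigenvalues scale with the size of a subdomain. Vakili (2024) subsequently posed the problem without additional hypotheses. Our class is a Hölder ball, which is larger than the Matérn ball, and we make no spectral assumption.

Several ingredients are borrowed:

- The recursion with factor $1+O(1/H)$ is from Jin et al. (2018).
- Splitting a value function into a reference and a correction follows Zhang, Zhou and Ji (2020).
- The total variance argument follows Azar, Osband and Munos (2017).
- The determinant potential for ridge regression is as in Abbasi-Yadkori, Pál and Szepesvári (2011).
- The lower bound adapts the absorbing-state constructions of Jaksch, Ortner and Auer (2010) and Zhou, Gu and Szepesvári (2021).
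- The potential in Lemma A.3 is the characteristic function of a convex cone (Vinberg, 1963), known in optimization as the universal barrier (Güler, 1996).

To our knowledge, the use of this last potential to bound the number of restarts is new.

### 1.3 Notation

We write $\iota=\log(eT)$, $b=\min(\beta,1)$ and $\ell=\lceil\beta\rceil-1$. The number of monomials of degree at most $\ell$ in $d$ variables is $p$. Distances in the state and action spaces are in the sup norm. For coefficient vectors, $\|\cdot\|$ is the Euclidean norm and $\|z\|_M^2=z^\top Mz$. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $(\beta,d,L)$ and may change between lines.

## 2 Problem Setup and Main Results

### 2.1 Modeling assumptions

Let $\mathcal S\subset[0,1]^{d_S}$ and $\mathcal A\subset[0,1]^{d_A}$ be nonempty compact sets. Put $\mathcal Z=\mathcal S\times\mathcal A$ and $d=d_S+d_A$.

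Episode $k$ starts from a state $s_1^k$, which may be random and may depend on earlier episodes. At step $h\le H$ the learner chooses an action $a_h^k$, and we write $x_h^k=(s_h^k,a_h^k)$. The learner then observes a reward $R_h^k\in[0,1]$ and the next state $s_{h+1}^k$. Given the past, the reward has mean $r_h(x_h^k)$ and the next state has law $P_h(\cdot\mid x_h^k)$. For a bounded Borel function $W$ on $\mathcal S$, write

$$P_hW(x)=\int W(s')\,P_h(ds'\mid x),\qquad \operatorname{Var}_hW=P_h(W^2)-(P_hW)^2 .$$

The optimal values are given by $V^*_{H+1}=0$, $Q_h^*=r_h+P_hV^*_{h+1}$ and $V_h^*(s)=\max_aQ_h^*(s,a)$. The regret is

$$\operatorname{Reg}=\mathbb E\sum_{k=1}^K\Big(V_1^*(s_1^k)-\sum_{h=1}^HR_h^k\Big).$$

Let $\Sigma(\beta,L)$ be the class of restrictions to $\mathcal Z$ of functions on $[0,1]^d$ whose derivatives of order at most $\ell$ are bounded by $L$, and whose derivatives of order $\ell$ are $(\beta-\ell)$-Hölder with constant $L$.

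**Assumption 2.1 (Smooth MDP).** For every $h$ we have $r_h\in\Sigma(\beta,L)$, and $P_hW\in\Sigma(\beta,L)$ for every Borel function $W:\mathcal S\to[-1,1]$.

Up to the value of $L$, this is the mild smoothness of Maran et al. (2024c). It holds, for example, when $r_h$ is $\beta$-Hölder and $P_h$ has a Lebesgue density $p_h(s'\mid x)$ that is $\beta$-Hölder in $x$, uniformly in $s'$.

For $\delta\in\{1,\frac12,\frac14,\dots\}$, partition $[0,1]^d$ into dyadic cubes of side $\delta$, called *cells*. Let $N(\delta)$ be the number of cells that meet $\mathcal Z$.

**Definition 2.1 (Critical bandwidth).** The critical bandwidth $\delta_*$ is the smallest dyadic $\delta\le1$ such that

$$N(\delta)\le T\delta^{2\beta}.$$

At this bandwidth, the squared bias $\delta^{2\beta}$ balances the inverse of the average number $T/N(\delta)$ of transitions per cell. Since $N(\delta)\geq 1$, the bandwidth $\delta_*$ belongs to

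$$\mathcal D=\{2^{-l}:\ l\in\{0,1,\dots\},\ 2^{-l}\ge T^{-1/(2\beta)}\}.$$

### 2.2 Local polynomial confidence bounds

Fix a step $h$ and a cell $B$ with side $\delta\in\mathcal D$ and lower corner $x_B$. Let $\phi(x)\in[0,1]^p$ list the monomials of degree at most $\ell$ in $(x-x_B)/\delta$, with the constant first. Set $\lambda=\delta^{-b}$.

A *visit* to $(h,B)$ is an episode $k$ with $x_h^k\in B$. Number the visits $i=1,2,\dots$. For visit $i$, write $k_i$ for the episode and $(x_i,R_i,s_i')$ for the pair, reward and next state at step $h$.

Take a window of visits $j,\dots,n$, of size $m=n-j+1$. Take also a function $W:\mathcal S\to[-H,H]$ and a flag $\tau\in\{0,1\}$. The responses are $y_i=\tau R_i+W(s_i')$. Let $\bar y$ be their mean over the window, and let $\hat v$ be the empirical variance, with divisor $m$, of the values $W(s'_i)$. With sums taken over the window, define

$$\Lambda=\lambda I+\sum_i\phi(x_i)\phi(x_i)^\top,\qquad \hat g(x)=\bar y+\phi(x)^\top\Lambda^{-1}\sum_i\phi(x_i)(y_i-\bar y).$$

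This is a ridge local polynomial estimator of $\tau r_h+P_hW$. It pools all visits in the window, whichever policy produced them. The design may be degenerate, so we measure local information by $w(x)=\|\phi(x)\|_{\Lambda^{-1}}$. Put

$$\kappa_m=H\big(\lambda^{-1/2}+\sqrt{\lambda/m}\big),\qquad \operatorname{rad}(x;v)=\big(\tau+\sqrt v+\kappa_m+\sqrt m\,H\delta^\beta\big)w(x)+H\delta^\beta .$$

For a constant $C_\star$, the upper confidence bound on $B$ is

$$\mathsf U[\tau,W;j,n](x)=\hat g(x)+C_\star\iota^2\operatorname{rad}(x;\hat v).$$

For an integer $n\ge1$, let $n^\circ$ be the largest power of two that does not exceed $n$.

**Algorithm 1.** Fix a finite set $\mathcal A_0\subset\mathcal A$ that is within distance $T^{-1/b}$ of every action. Set $Q_h^1\equiv H$. Throughout, $V_{H+1}^k=0$ and $V_h^k(s)=\max_{a\in\mathcal A_0}Q_h^k(s,a)$. For $k=1,\dots,K$:

1. At each step $h$, play an action in $\mathcal A_0$ that maximizes $Q_h^k(s_h^k,\cdot)$, breaking ties in a fixed order.
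2. After the episode, for each $h$ and each $\delta\in\mathcal D$, let $B$ be the cell of side $\delta$ that contains $x_h^k$. Let $n$ be the number of this visit to $(h,B)$, and put $W_i=V_{h+1}^{k_i}$. For every $j\in\{n^\circ,\dots,n\}$, form on $B$ the function
$$G_j=\mathsf U[1,W_{n^\circ};n^\circ,n]+\mathsf U[0,W_j-W_{n^\circ};j,n].\tag{1}$$
3. Let $Q_h^{k+1}(x)$ be the minimum of $Q_h^k(x)$ and of the values $\max\{G_j(x),0\}$, over the functions just formed for step $h$ whose cell contains $x$.

The function $G_j$ is an upper confidence bound for $r_h+P_hW_j$. In each term of (1), the function being regressed was fixed before its window began, so no covering of value functions is needed. The first term uses a long window. The second corrects it with a shorter window, whose responses have small variance. Because the algorithm takes a minimum over all $j$ and $\delta$, the analysis may choose both in hindsight.

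### 2.3 Upper and Lower bounds

**Theorem 2.1 (Upper bound).** Suppose Assumption 2.1 holds and $C_\star$ is large enough, depending only on $(\beta,d,L)$. Then for all $K,H\ge1$, Algorithm 1 satisfies

$$\operatorname{Reg}\le C\,\iota^{10}\,HT\delta_*^\beta\,\big(1+H^4\delta_*^{b}\big).$$

The proof is in Appendix A.

**Remark 2.1 (The cube).** If $\mathcal Z=[0,1]^d$, then $\delta_*\asymp T^{-1/(2\beta+d)}$ and

$$\operatorname{Reg}\le C\iota^{10}\,H\,T^{\frac{\beta+d}{2\beta+d}}\Big(1+H^4\,T^{-\frac{b}{2\beta+d}}\Big).$$

The last factor is bounded once $T\ge H^{4(2\beta+d)/b}$.

**Remark 2.2 (Computation).** Each function $G_j$ is stored through $O(p^2)$ numbers, and there are $O(HK^2\iota)$ such functions. Evaluating any $V_h^k$ takes a maximum over $\mathcal A_0$ of a minimum of stored functions. We can take $|\mathcal A_0|=O(T^{d_A/b})$. The number of arithmetic operations is therefore polynomial in $K$ and $H$ for fixed $(\beta,d)$.

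The next theorem shows that the leading term cannot be improved.

**Theorem 2.2 (Lower bound).** Let $H\ge2$, and suppose that $\mathcal S$ and $\mathcal A$ have diameter at least $\Delta_0>0$. There are constants $L_0,c>0$, depending only on $(\beta,d,\Delta_0)$, such that the following holds for $L\ge L_0$. For every learner, even one that knows $\mathcal S$, some MDP satisfying Assumption 2.1 has

$$\operatorname{Reg}\ge c\,HT\min\{\delta_*^\beta,\,1/H\}.$$

The proof is in Appendix B. Together, the two theorems identify the minimax regret as $HT\delta_*^\beta$, up to $\iota^{10}$, whenever $\delta_*^b=O(H^{-4})$.

### 2.4 Approximate manifolds and kernel models

Algorithm 1 never uses $\mathcal S$, so it adapts to the geometry of the states. We first apply this to the approximate manifolds of Wang et al. (2025).

**Corollary 2.3 (Phase transition).** Let $\psi:[0,1]^{d_0}\to[0,1]^{d_S}$ be bi-Lipschitz, with $1\le d_0\le d_S$. Let $\mathcal S$ be the set of points of $[0,1]^{d_S}$ within distance $\rho\in[0,1]$ of the image of $\psi$, and let $\mathcal A=[0,1]^{d_A}$ with $d_A\ge1$. Put $d_1=d_0+d_A$. Suppose $H\ge2$, $L\ge L_0$ and $T\ge H^{4(2\beta+d)/b}$. Up to logarithms and constants that also depend on $\psi$, the minimax regret is

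$$\begin{cases}HT\cdot T^{-\frac{\beta}{2\beta+d_1}}, & \rho\le T^{-\frac1{2\beta+d_1}},\\[4pt] HT\cdot\big(T\rho^{\,d_1-d}\big)^{-\frac{\beta}{2\beta+d}}, & \rho> T^{-\frac1{2\beta+d_1}}.\end{cases}$$

Algorithm 1 attains this rate without knowing $\psi$, $d_0$ or $\rho$.

*Proof.* For $\delta\ge\rho$, the set $\mathcal S$ meets a number of cells of order $\delta^{-d_0}$. For $\delta<\rho$, both $\mathcal S$ and its $\delta$-neighborhood have volume of order $\rho^{d_S-d_0}$. Hence

$$N(\delta)\asymp\delta^{-d_1}\max(1,\rho/\delta)^{d-d_1}.$$

Solving $N(\delta)\asymp T\delta^{2\beta}$ gives $\delta_*\asymp T^{-1/(2\beta+d_1)}$ in the first case and $\delta_*\asymp(T\rho^{d_1-d})^{-1/(2\beta+d)}$ in the second. In both cases $\delta_*^b=O(H^{-4})$, so Theorems 2.1 and 2.2 match. ∎

The quantity $T\rho^{d_1-d}$ is the analogue of the effective sample size that Wang et al. found for regression.

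**Corollary 2.4 (Matérn MDPs).** Let $\mathcal Z=[0,1]^d$. Suppose that $r_h$ and the transition densities $p_h(s'\mid\cdot)$, for all $h$ and $s'$, lie in a fixed ball of the reproducing kernel Hilbert space of a Matérn kernel of non-integer order $\nu$. Then the bound of Remark 2.1 holds with $\beta=\nu$. If $\nu$ is an integer, it holds for every $\beta<\nu$.

*Proof.* The space is norm-equivalent to the Sobolev space of order $\nu+d/2$ (Wendland, 2005, Chapter 10). This space embeds continuously in the Hölder space of order $\beta$ for the stated values of $\beta$. Integrating $p_h(s'\mid\cdot)$ against $W(s')\,ds'$ verifies Assumption 2.1. ∎

The exponent $(\nu+d)/(2\nu+d)$ is that of the lower bound of Scarlett, Bogunovic and Cevher (2017) for Matérn bandits in dimension $d$. For the smaller Matérn class, we do not claim that it is optimal for every division of $d$ between states and actions.

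## A Proof of Theorem 2.1

We state four lemmas, whose proofs are in Appendix C, and then deduce the theorem.

We will repeatedly use one consequence of Assumption 2.1. If $|W|\le H$ and $\tau\in\{0,1\}$, then on a cell of side $\delta$ the function $\tau r_h+P_hW$ oscillates by at most $CH/\lambda$. It is also within $CH\delta^\beta$ of its Taylor polynomial of degree $\ell$.

The first lemma says that the confidence bounds are valid.

**Lemma A.1.** If $C_\star$ is large enough, there is an event $\mathcal G$ of probability at least $1-T^{-2}$ on which every bound $\mathsf U[\tau,W;j,n]$ formed by the algorithm satisfies

$$0\le\mathsf U[\tau,W;j,n](x)-(\tau r_h+P_hW)(x)\le C\iota^3\operatorname{rad}\big(x;\operatorname{Var}_hW(x)\big)$$

for all $x\in B\cap\mathcal Z$.

The second lemma sums the radii along a growing window.

**Lemma A.2.** Consider consecutive visits $j,\dots,j+m$ to $(h,B)$ and numbers $v_i\ge0$. Let $\operatorname{rad}_i=\operatorname{rad}(x_i;v_i)$ be computed from the window $j,\dots,i-1$. Then

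$$\sum_{i=j+1}^{j+m}\operatorname{rad}_i\le C\iota\Big\{\Big(\sum_{i=j+1}^{j+m}(\tau+v_i)\Big)^{1/2}+H\sqrt{m/\lambda}+H\sqrt\lambda+mH\delta^\beta\Big\}.$$

The third lemma is the main tool. It limits how often a decreasing sequence of positive polynomials can drop by a fixed ratio, even if each drop occurs at a different point.

**Lemma A.3 (Decreasing chains).** Let $\mathcal U$ be a linear space of real functions on a set $X$ that contains the constants and has dimension at most $p$. Suppose that $q_0,\dots,q_M\in\mathcal U$ satisfy

$$A\ge q_0\ge q_1\ge\dots\ge q_M\ge a\quad\text{on }X,$$

where $A\ge a>0$ are constants. Then for any $z_1,\dots,z_M\in X$,

$$\prod_{t=1}^M\frac{q_{t-1}(z_t)}{q_t(z_t)}\le\Big(\frac Aa\Big)^p .$$

The last lemma turns this into a bound on the number of restarts.

**Lemma A.4 (Few restarts).** Let $\delta\in\mathcal D$, $n\le K$ and $X\subset[0,1]^d$. Let $u_1\ge\dots\ge u_n$ be functions from $X$ to $[0,H]$, each within $CH\delta^\beta$ of a polynomial of degree at most $\ell$. Let $x_1,\dots,x_n\in X$. Then $\{1,\dots,n\}$ can be cut into at most $CH\iota$ intervals, called *runs*, with the following property. If $i$ lies in the run that starts at $j$, then

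$$u_j(x_i)-u_i(x_i)\le\frac{u_i(x_i)}H+C\iota H\delta^\beta .$$

*Proof of Theorem 2.1.*

**Reduction to finitely many actions.** Each $Q_h^*$ is $b$-Hölder with constant $CH$. By backward induction, restricting the actions to $\mathcal A_0$ lowers $V_1^*$ by at most $CH^2/T$. This adds at most $CH$ to the regret, which is within the claimed bound because $\delta_*^\beta\ge T^{-1/2}$. From now on, $V^*$ and $Q^*$ refer to the restricted MDP. Set $\delta=\delta_*$, $N=N(\delta_*)$ and $\lambda=\delta^{-b}$.

**Optimism.** By construction, $V_h^k$ takes values in $[0,H]$ and is nonincreasing in $k$. On $\mathcal G$, each function in (1) satisfies $G_j\ge r_h+P_hW_j\ge0$. Induction on $k$ then gives $Q_h^k\ge Q_h^*$ and $V_h^k\ge V_h^*$ for all $h$ and $k$.

**The Bellman surplus at one step.** Fix $h$ and define

$$\mathsf E_h=\sum_k\big(Q_h^k-r_h-P_hV_{h+1}^k\big)(x_h^k),$$

$$\mathsf O_h=\sum_kP_h\big(V_{h+1}^k-V_{h+1}^*\big)(x_h^k),\qquad \mathsf V_h=\sum_k\operatorname{Var}_hV^*_{h+1}(x_h^k).$$

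We claim that, on $\mathcal G$,

$$\mathsf E_h\le\frac2H\,\mathsf O_h+C\iota^{10}\Big\{\sqrt{N(K+\mathsf V_h)}+\Gamma\Big\},\tag{2}$$

where

$$\Gamma=KH\delta^\beta+\sqrt{H^3NK/\lambda}+H^2N\sqrt\lambda+H^3N .$$

Fix a cell $B$ of side $\delta$ and put $u_i=P_h(W_i-V^*_{h+1})$ on $B\cap\mathcal Z$. On $\mathcal G$ these functions take values in $[0,H]$ and decrease with $i$. The sum of $u_i(x_i)$ over all cells and visits is $\mathsf O_h$.

Call a set of visits with a common value of $i^\circ$ a *block*. Cut each block into runs by Lemma A.4. Over all cells, there are $J_0\le CN\iota$ blocks and $J\le CNH\iota^2$ runs, and $J_0\le J$. The runs appear only in the analysis. They may depend on the entire trajectory, since Lemma A.1 holds for all windows at once.

The first visit of a run contributes at most $H$ to $\mathsf E_h$. Now let $i$ be a later visit in the run that starts at $j$. Then $(i-1)^\circ=i^\circ\le j\le i-1$, so the algorithm formed $G_j$ after visit $i-1$. Hence $Q_h^{k_i}(x_i)\le G_j(x_i)$. By Lemmas A.1 and A.4, visit $i$ contributes at most

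$$u_j(x_i)-u_i(x_i)+C\iota^3(\operatorname{rad}_i'+\operatorname{rad}_i'')\le\frac{u_i(x_i)}H+C\iota H\delta^\beta+C\iota^3(\operatorname{rad}_i'+\operatorname{rad}_i'').\tag{3}$$

Here $\operatorname{rad}'_i$ uses $\tau=1$, the window $i^\circ,\dots,i-1$ and the variance $\operatorname{Var}_hW_{i^\circ}(x_i)$. The radius $\operatorname{rad}''_i$ uses $\tau=0$, the window $j,\dots,i-1$ and the variance $\operatorname{Var}_h(W_j-W_{i^\circ})(x_i)$.

Since $0\le V^*_{h+1}\le W_j\le W_{i^\circ}\le H$, these variances satisfy

$$\operatorname{Var}_hW_{i^\circ}\le2\operatorname{Var}_hV^*_{h+1}+2Hu_{i^\circ},\qquad\operatorname{Var}_h(W_j-W_{i^\circ})\le Hu_{i^\circ}.\tag{4}$$

Next we bound the sum of $u_{i^\circ}(x_i)$. For any $i'\le i^\circ$, the oscillation bound and monotonicity give

$$u_{i^\circ}(x_i)\le u_{i^\circ}(x_{i'})+CH/\lambda\le u_{i'}(x_{i'})+CH/\lambda .$$

Average this over the integers $i'\in(i^\circ/2,i^\circ]$. There are at least $i^\circ/2$ of them, the block has at most $i^\circ$ visits, and these ranges are disjoint for different blocks. Therefore

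$$\sum_B\sum_iu_{i^\circ}(x_i)\le2\,\mathsf O_h+CKH/\lambda .\tag{5}$$

Apply Lemma A.2 to $\operatorname{rad}'_i$ on each block and to $\operatorname{rad}''_i$ on each run. Summing by Cauchy–Schwarz and using (4) and (5), we get

$$\sum_{B,i}(\operatorname{rad}'_i+\operatorname{rad}''_i)\le C\iota\Big\{\sqrt{J_0(K+\mathsf V_h)}+\sqrt{JH\,\mathsf O_h}+H\sqrt{JK/\lambda}+HJ\sqrt\lambda+KH\delta^\beta\Big\}.$$

Insert this in the sum of (3), and add $HJ$ for the first visits of the runs. Finally use

$$C\iota^4\sqrt{JH\,\mathsf O_h}\le\mathsf O_h/H+C'\iota^8H^2J$$

together with the bounds on $J_0$ and $J$. This proves (2).

**Recursion over the steps.** Define

$$Z_h=\mathbb E\sum_k\Big(V_h^k(s_h^k)-\sum_{h'\ge h}R_{h'}^k\Big),\qquad Z_{H+1}=0.$$

The actions are greedy, and $V_{h+1}^k$ is fixed before episode $k$. Hence $Z_h=\mathbb E\,\mathsf E_h+Z_{h+1}$. The expected reward collected after step $h$ is at most $\mathbb EV^*_{h+1}(s^k_{h+1})$, so $\mathbb E\,\mathsf O_h\le Z_{h+1}$.

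Off $\mathcal G$ we have $\mathsf E_h-2\mathsf O_h/H\le3T$, which contributes at most $3$ in expectation. Taking expectations in (2) and using Jensen's inequality,

$$Z_h\le\Big(1+\frac2H\Big)Z_{h+1}+C\iota^{10}\Big\{\sqrt{N(K+\mathbb E\mathsf V_h)}+\Gamma\Big\}.$$

Optimism gives $\operatorname{Reg}\le Z_1+1$. Since $(1+2/H)^H\le e^2$, iteration and Cauchy–Schwarz yield

$$\operatorname{Reg}\le C\iota^{10}\Big\{\Big(HN\Big(HK+\sum_h\mathbb E\mathsf V_h\Big)\Big)^{1/2}+H\Gamma\Big\}.\tag{6}$$

**Total variance.** Fix an episode and drop its index. We have $0\le P_hV^*_{h+1}(x_h)\le V_h^*(s_h)\le H$ and $V^*_{H+1}=0$. Therefore

$$\begin{aligned}\sum_h\mathbb E\operatorname{Var}_hV^*_{h+1}(x_h)&\le\sum_h\mathbb E\Big[V_h^*(s_h)^2-\big(P_hV^*_{h+1}(x_h)\big)^2\Big]\\&\le2H\sum_h\mathbb E\big[V_h^*(s_h)-V^*_{h+1}(s_{h+1})\big]\le2H^2 .\end{aligned}$$

Thus $\sum_h\mathbb E\mathsf V_h\le2H^2K$, and (6) becomes

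$$\operatorname{Reg}\le C\iota^{10}\Big\{\sqrt{H^3NK}+H^2K\delta^\beta+\sqrt{H^5NK\delta^b}+H^3N\delta^{-b/2}+H^4N\Big\}.$$

By Definition 2.1, $N\le HK\delta^{2\beta}$. After division by $HT\delta^\beta=H^2K\delta^\beta$, the five terms are at most

$$1,\qquad1,\qquad H\delta^{b/2},\qquad H^2\delta^{\beta-b/2},\qquad H^3\delta^\beta .$$

Since $b\le\beta$, each of these is at most $1+H^4\delta^b$. This completes the proof. ∎

## B Proof of Theorem 2.2

In this appendix, constants depend only on $(\beta,d,\Delta_0)$.

**Packings.** By minimality of $\delta_*$, we have $N(\delta_*/2)>T(\delta_*/2)^{2\beta}$. Choosing one point in each cell of a most populated parity class gives $(\delta_*/2)$-separated subsets of $\mathcal S$ and $\mathcal A$. The product of their sizes is at least $2^{-d}N(\delta_*/2)$.

Put $\delta=\Delta_0\delta_*/2$. If the action set has only one element, replace it by two actions at distance at least $\Delta_0$. Next take two states at distance at least $\Delta_0$. One of them, which we call $s^+$, is at distance at least $\Delta_0/2$ from at least half of the chosen states. Keep only those states.

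We obtain $\delta$-separated sets $\mathcal S_1\subset\mathcal S$ and $\mathcal A_1\subset\mathcal A$ whose sizes satisfy

$$n_A\ge2,\qquad n_Sn_A\ge c\,T\delta_*^{2\beta}.\tag{7}$$

**The instances.** Let $\chi:\mathbb R^{d_S}\to[0,1]$ be smooth, with $\chi(s^+)=1$ and $\chi=0$ at distance at least $\Delta_0/2$ from $s^+$. Let $\varphi:\mathbb R^d\to[0,1]$ be smooth, with $\varphi(0)=1$ and support in $(-\frac12,\frac12)^d$. Set $\epsilon=c_0\min\{\delta_*^\beta,1/H\}$ for a small constant $c_0\le1/2$.

An instance is indexed by a choice of action $\omega_{h,s}\in\mathcal A_1$ for every $h$ and every $s\in\mathcal S_1$. The reward at state $s$ is deterministic and equals $\chi(s)$. From $x=(s,a)$ at step $h$, the next state is $s^+$ with probability

$$q_h(x)=\chi(s)+(1-\chi(s))\Big\{\frac1{2H}+\epsilon\sum_{\tilde s\in\mathcal S_1}\varphi\Big(\frac{x-(\tilde s,\omega_{h,\tilde s})}\delta\Big)\Big\}.$$

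Otherwise the next state is uniform on $\mathcal S_1$. Initial states are independent and uniform on $\mathcal S_1$.

The bumps have disjoint supports and $\epsilon\le C\delta^\beta$, so $q_h$ has bounded Hölder norm. Let $\overline W$ be the mean of $W$ on $\mathcal S_1$. Then $P_hW=\overline W+q_h\,(W(s^+)-\overline W)$, so Assumption 2.1 holds for $L\ge L_0$.

**Gaps.** The state $s^+$ is absorbing and pays reward $1$. States in $\mathcal S_1$ pay reward $0$. From such a state, the largest absorption probability is $q^*=1/(2H)+\epsilon\le1/H$.

The difference $D_h=V_h^*(s^+)-V_h^*(s)$ is the same for all $s\in\mathcal S_1$. It satisfies $D_{H+1}=0$ and $D_h=1+(1-q^*)D_{h+1}$. Since $(1-1/H)^{H-1}\ge1/e$, we get $D_{h+1}\ge(H-h)/e$. For the same reason, every episode is still in $\mathcal S_1$ at step $h$ with probability at least $1/e$.

For $a\in\mathcal A_1$, let $O_a$ be the open ball of radius $\delta/2$ around $a$. These balls are disjoint. If $h\le H/2$, $s\in\mathcal S_1$ and $a'\notin O_{\omega_{h,s}}$, then

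$$V_h^*(s)-Q_h^*(s,a')=\epsilon D_{h+1}\ge\frac{\epsilon H}{2e}.\tag{8}$$

**Testing.** Draw the actions $\omega_{h,s}$ independently and uniformly from $\mathcal A_1$. We bound the average regret from below, so we may assume that the learner is deterministic.

Fix $h\le H/2$, $s\in\mathcal S_1$ and all other coordinates of $\omega$. Let $\mathbb P_a$ be the law of all observations when $\omega_{h,s}=a$. Let $\mathbb P_0$ be their law when this one bump is deleted. Let $n_a$ count the episodes with $s_h^k=s$ and $a_h^k\in O_a$. Then $\sum_a\mathbb E_0n_a\le K/n_S$.

For $q\in[1/(2H),1/H]$, the Kullback–Leibler divergence from $\mathrm{Bernoulli}(1/(2H))$ to $\mathrm{Bernoulli}(q)$ is at most $4H(q-1/(2H))^2$. The chain rule therefore gives $\mathrm{KL}(\mathbb P_0,\mathbb P_a)\le4H\epsilon^2\,\mathbb E_0n_a$. By Pinsker's inequality, Jensen's inequality and (7),

$$\frac1{n_A}\sum_a\mathrm{TV}(\mathbb P_0,\mathbb P_a)\le\Big(\frac{2HK\epsilon^2}{n_Sn_A}\Big)^{1/2}\le\frac1{4e}\tag{9}$$

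when $c_0$ is small enough.

Let $F_{k,a}$ be the event that $s_h^k\in\mathcal S_1$ and that the learner, given the history preceding $s_h^k$, would choose an action outside $O_a$ if $s_h^k$ were equal to $s$. Given that history and the event $s_h^k\in\mathcal S_1$, the state $s_h^k$ is uniform on $\mathcal S_1$. Hence

$$\mathbb P_a\big(s_h^k=s,\ a_h^k\notin O_a\big)=\mathbb P_a(F_{k,a})/n_S .$$

An action lies in at most one of the balls, so the average over $a$ of $\mathbb P_0(F_{k,a})$ is at least $e^{-1}(1-1/n_A)\ge1/(2e)$. By (9), the average of $\mathbb P_a(F_{k,a})$ is at least $1/(4e)$.

The regret equals $\mathbb E\sum_{k,h}\{V_h^*(s_h^k)-Q_h^*(x_h^k)\}$, and every term is nonnegative. Summing over $k$, over $h\le H/2$ and over $s\in\mathcal S_1$, and using (8), the average regret is at least

$$K\,\lfloor H/2\rfloor\cdot\frac1{4e}\cdot\frac{\epsilon H}{2e}\ge c\,HT\epsilon .$$

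Some instance has regret at least this average. ∎

## C Proofs of Lemmas from Appendix A

*Proof of Lemma A.1.* Fix $h$, $B$ and two episodes $k'\le k$. Take either $\tau=1$ and $W=V^k_{h+1}$, or $\tau=0$ and $W=V^k_{h+1}-V^{k'}_{h+1}$. Consider the first $m$ visits to $(h,B)$ from episode $k$ onward, on the event that they occur.

Every bound formed by the algorithm is of this type, and there are at most $(eT)^C$ choices. It therefore suffices to treat one choice with failure probability $(eT)^{-C'}$, for an arbitrarily large constant $C'$.

Condition on the history before episode $k$, which fixes $W$. Write

$$g=\tau r_h+P_hW,\qquad v=\operatorname{Var}_hW,\qquad\phi_i=\phi(x_i),\qquad\varepsilon_i=y_i-g(x_i).$$

Along the visit times, the $\varepsilon_i$ are martingale differences, with $x_i$ revealed before $\varepsilon_i$. We set $\varepsilon_i=0$ for visits that do not occur. We have $|\varepsilon_i|\le3H$, and the conditional variances are at most $\sigma^2=2\tau+2\sup_{B\cap\mathcal Z}v$.

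*Means and variances.* Apply the Azuma–Hoeffding inequality to $y_i$, $W(s_i')$ and $W(s_i')^2$. The function $P_h(W^2)$ oscillates by at most $CH^2/\lambda$ on $B$. With the required probability, we obtain for all $x\in B\cap\mathcal Z$

$$|\bar y-g(x)|\le CH\Big(\frac1\lambda+\sqrt{\frac\iota m}\Big),\qquad|\hat v-v(x)|\le CH^2\Big(\frac1\lambda+\sqrt{\frac\iota m}\Big).\tag{10}$$

The arithmetic–geometric mean inequality gives $Hm^{-1/4}\le\kappa_m$. Hence

$$\big|\sqrt{\hat v}-\sqrt{v(x)}\big|\le C\iota\kappa_m,\qquad\sigma\le C\big(\tau+\sqrt{\hat v}+\iota\kappa_m\big).\tag{11}$$

*The noise term.* Let $S=\sum_i\phi_i\varepsilon_i$. If $\|a\|\le1/(3H\sqrt p)$, then $|a^\top\phi_i\varepsilon_i|\le1$. Since $e^z\le1+z+z^2$ for $|z|\le1$, the process $\exp\{a^\top S-\sigma^2\sum_i(a^\top\phi_i)^2\}$ is a supermartingale in the number of visits. Markov's inequality gives, with the required probability,

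$$a^\top S\le\sigma^2\sum_i(a^\top\phi_i)^2+C\iota .\tag{12}$$

Both sides are $CT$-Lipschitz in $a$ on this ball. A union bound over a $(1/T)$-net, which has at most $(CT)^p$ points, makes (12) hold on the whole ball with a larger $C$.

If $S\ne0$, take $a=t\Lambda^{-1}S/\|S\|_{\Lambda^{-1}}$ with $t=(\sigma+3H\sqrt{p/\lambda})^{-1}$. Then $a^\top\Lambda a=t^2$ and $\|a\|\le t/\sqrt\lambda\le1/(3H\sqrt p)$. So (12) gives $t\|S\|_{\Lambda^{-1}}\le1+C\iota$. Together with (11), this yields

$$\|S\|_{\Lambda^{-1}}\le C\iota^2\big(\tau+\sqrt{\hat v}+\kappa_m\big).\tag{13}$$

*The bias terms.* Expand a Hölder extension of $g$ around $x_B$. This gives $g-\bar y=\vartheta^\top\phi+\xi$ on $B$, with $|\xi|\le CH\delta^\beta$.

The first coordinate of $\vartheta$ is $g(x_B)-\bar y$. The other coordinates exist only if $\beta>1$, and they are $O(H\delta)=O(H/\lambda)$. By (10) and the oscillation bound, $\sqrt\lambda\,\|\vartheta\|\le C\iota\kappa_m$.

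The definition of $\hat g$ gives

$$\hat g(x)-g(x)=-\xi(x)+\phi(x)^\top\Lambda^{-1}\Big(S-\lambda\vartheta+\sum_i\phi_i\,\xi(x_i)\Big).$$

We have $\|\lambda\vartheta\|_{\Lambda^{-1}}\le\sqrt\lambda\|\vartheta\|$. Also, by Cauchy–Schwarz,

$$\sum_i|\phi(x)^\top\Lambda^{-1}\phi_i|\le\sqrt m\,w(x).$$

Combining these bounds with (13) gives $|\hat g(x)-g(x)|\le C\iota^2\operatorname{rad}(x;\hat v)$, with a constant that does not depend on $C_\star$.

Choose $C_\star$ at least this large. Then $0\le\mathsf U-g\le2C_\star\iota^2\operatorname{rad}(x;\hat v)$. Finally, (11) gives $\operatorname{rad}(x;\hat v)\le C\iota\operatorname{rad}(x;v(x))$. ∎

*Proof of Lemma A.2.* Let $w_i$ be the value of $w(x_i)$ for the window $j,\dots,i-1$. Since $\lambda\ge1$, we have $w_i^2\le p$. Adding visit $i$ to the window multiplies $\det\Lambda$ by $1+w_i^2$. The eigenvalues of $\Lambda$ stay in $[\lambda,\lambda+pK]$, so

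$$\sum_iw_i^2\le C\sum_i\log(1+w_i^2)\le C\iota .$$

The window for visit $i$ has size $i-j\le m$, and $\sum_i1/(i-j)\le\iota$. Applying Cauchy–Schwarz to each term of $\operatorname{rad}_i$ gives the result. ∎

*Proof of Lemma A.3.* We may replace $X$ by the finite set $\{z_1,\dots,z_M\}$. Let $n\le p$ be the dimension of $\mathcal U$ after this restriction, and identify $\mathcal U$ with $\mathbb R^n$.

For $z\in X$, let $e_z\in\mathbb R^n$ be the vector with $q(z)=\langle q,e_z\rangle$ for all $q\in\mathcal U$. These vectors span $\mathbb R^n$. The closed convex cone $\mathcal C$ that they generate therefore has nonempty interior.

If $q>0$ on $X$, then $\langle q,y\rangle\ge c_q\|y\|$ on $\mathcal C$ for some $c_q>0$. Taking $q$ constant shows that $\mathcal C$ contains no line. For every $q>0$, it also follows that

$$F(q)=\int_{\mathcal C}e^{-\langle q,y\rangle}\,dy$$

is finite and positive.

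If $q\ge q'$ on $X$, then $\langle q,y\rangle\ge\langle q',y\rangle$ on $\mathcal C$. Hence $F$ is nonincreasing for the pointwise order. A change of variables gives $F(tq)=t^{-n}F(q)$ for $t>0$.

Fix $z\in X$. A line parallel to $e_z$ that meets $\mathcal C$ meets it in a half-line $\{y_0+te_z:t\ge0\}$, with $y_0\in\mathcal C$. Index these lines by their points $\zeta$ in the hyperplane $e_z^\perp$, and integrate along them first. By Fubini's theorem,

$$q(z)\,F(q)=\|e_z\|\int e^{-\langle q,\,y_0(\zeta)\rangle}\,d\zeta .$$

When $n=1$, the integral is an evaluation at a single point.

The right side is nonincreasing in $q$, because $y_0(\zeta)\in\mathcal C$. So $q\ge q'>0$ implies $q(z)F(q)\le q'(z)F(q')$. Applying this to consecutive members of the chain gives

$$\prod_{t=1}^M\frac{q_{t-1}(z_t)}{q_t(z_t)}\le\prod_{t=1}^M\frac{F(q_t)}{F(q_{t-1})}=\frac{F(q_M)}{F(q_0)}\le\frac{F(a)}{F(A)}=\Big(\frac Aa\Big)^n\le\Big(\frac Aa\Big)^p .$$

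This is the claimed inequality. ∎

*Proof of Lemma A.4.* Let $\epsilon=C_1H\delta^\beta$, with $C_1\ge1$, bound the approximation errors. Since $\delta\in\mathcal D$, we have $H/\epsilon\le\sqrt T$. Set

$$M=\big\lfloor2pH\log(H/\epsilon+2K+3)\big\rfloor+1,\qquad\gamma=(2M+3)\epsilon/H .$$

Then $M\le CH\iota$ and $\gamma\le C\iota H\delta^\beta$.

Build the runs greedily. If the current run starts at $j$, start a new one at the first $i>j$ for which

$$u_j(x_i)-u_i(x_i)>u_i(x_i)/H+\gamma .\tag{14}$$

The required inequality then holds within every run. It remains to show that there are at most $M$ runs.

Suppose instead that runs start at $j_0<\dots<j_M$, so that $M<K$. Let $\tilde u_t$ be a polynomial of degree at most $\ell$ that is within $\epsilon$ of $u_{j_t}$, and put

$$q_t=\tilde u_t+2(M-t+1)\epsilon,\qquad t=0,\dots,M.$$

On $X$ we have

$$q_{t-1}-q_t\ge u_{j_{t-1}}-u_{j_t}\ge0,\qquad\epsilon\le q_t\le u_{j_t}+(2M+3)\epsilon .$$

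At the point $z_t=x_{j_t}$, these bounds and (14) give

$$q_{t-1}(z_t)-q_t(z_t)>u_{j_t}(z_t)/H+\gamma\ge q_t(z_t)/H .$$

Apply Lemma A.3 with $a=\epsilon$ and $A=H+(2M+3)\epsilon$. It yields

$$(1+1/H)^M\le(H/\epsilon+2K+3)^p .$$

Since $\log(1+1/H)\ge1/(2H)$, this contradicts the choice of $M$. ∎
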